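\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dslash}{/\!\!/}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UrCl}{UrCl}
\DeclareMathOperator{\di}{div}

\title{Equidimensional actions on normal varieties\\ and spherical fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakajima showed that a stable equidimensional torus action on a normal affine cone in characteristic zero becomes cofree after division by a finite group. We determine how far this extends to connected reductive groups. If the general fibre of the quotient is spherical, then equidimensionality is equivalent to flatness after a finite abelian base change and normalization. Conversely, every non-spherical normal affine variety with only constant invariants is the general fibre of an equidimensional quotient which no finite normal covering makes flat. Division by a finite group always suffices exactly for the fibres that are both spherical and horospherical. In particular the Russian conjecture, now a theorem for representations, fails on factorial cones even up to finite coverings. For tori in any characteristic we describe the required finite group by isotropy groups, and we replace Nakajima's bound for its order, which turns out to be incorrect, by a sharp one.
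\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic $p$, with $p=0$ unless otherwise stated. By $(X,G)$ we mean an action of a connected reductive group $G$ on an irreducible normal affine variety $X$, and $\pi:X\to Y=X\dslash G$ is its quotient. The action is \emph{equidimensional} if all closed fibres of $\pi$ have dimension $\dim X-\dim Y$. It is \emph{flat} if $\pi$ is flat, \emph{cofree} if $\cO(X)$ is a free $\cO(Y)$-module, and \emph{stable} if the general orbit is closed. It is \emph{conical} if $\cO(X)$ has a $G$-stable non-negative grading with $K$ in degree zero. A conical action is flat if and only if it is cofree. The subject goes back to the following conjecture of Popov and Kac.

\medskip
\noindent\textbf{The Russian conjecture.} \emph{Equidimensional linear representations of connected groups are cofree.}
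\medskip

Wehlau \cite{W} proved it for tori. It was recently proved in general by Liu \cite[Corollary 1.13]{Liu}, by way of the theorem, obtained also by Xu \cite{Xu}, that normal finite images of smooth varieties have quotient singularities.

For singular $X$ the closest results are Nakajima's, and they concern stable conical actions of tori. He showed that such an action, if equidimensional, is cofree when $X$ is factorial \cite{N95}. For normal $X$ he showed that it becomes cofree after division by a finite subgroup of the torus \cite[Theorems 1.2 and 5.8]{N11}. There are two natural ways to allow such a finite correction for a general action.
\begin{itemize}
\item[(Des)] For some finite group $\Gamma$ of $G$-automorphisms of $X$ over $Y$, the action $(X/\Gamma,G)$ is flat.
\item[(Cov)] For some finite surjective $G$-morphism $X'\to X$ with $X'$ normal, the action $(X',G)$ is flat.
\end{itemize}
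Each implies equidimensionality, and (Des) is the Galois descent considered in \cite{N11}. Say that $(X,G)$ has \emph{type} $Z$ if the general fibres of $\pi$ are $G$-isomorphic to $Z$. A stable action has type $G/H$ with $H$ reductive.

\begin{problem}
For which $G$ and $Z$ does every equidimensional action of type $Z$ satisfy \textup{(Des)}, or \textup{(Cov)}?
\end{problem}

The next two theorems answer both questions. The first needs no stability, and it does not require the general fibres to be isomorphic to each other. The terms spherical and horospherical are recalled in Sect.~2.

\begin{theorem}\label{pos}
Suppose that the general fibres of $\pi$ are spherical.
\begin{itemize}
\item[(i)] $(X,G)$ is equidimensional if and only if it satisfies \textup{(Cov)}. One can then take for $X'$ the normalized pull-back of $X$ by a finite abelian Galois covering $Y'\to Y$, in such a way that $X'\to Y'$ is flat with reduced fibres. If $(X,G)$ is conical, $(X',G)$ can be chosen conical and cofree.
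\item[(ii)] If the general fibres are also horospherical, then $(X,G)$ is equidimensional if and only if it satisfies \textup{(Des)}.
\item[(iii)] If $(X,G)$ is conical and equidimensional, and $X$ or $Y$ is factorial, then $(X,G)$ is cofree.
\end{itemize}
\end{theorem}

\begin{theorem}\label{neg}
Let $Z$ be a normal affine $G$-variety with $\cO(Z)^G=K$.
\begin{itemize}
\item[(i)] If $Z$ is spherical but not horospherical, then some equidimensional conical action of type $Z$ does not satisfy \textup{(Des)}.
\item[(ii)] If $Z$ is not spherical, then there is an equidimensional action $(X,G)$ of type $Z$, with $Y$ smooth, which satisfies neither \textup{(Des)} nor \textup{(Cov)}. In fact $X/\Gamma$ fails \textup{(Cov)} for every finite group $\Gamma$ of $G$-automorphisms over $Y$.
\item[(iii)] If $Z$ in \textup{(ii)} is $\QQ$-factorial, the action can be chosen conical, with $Y$ an affine space. If $\cO(Z)$ is factorial with only constant units, $X$ can in addition be chosen factorial.
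\end{itemize}
\end{theorem}

For stable conical actions, the setting of \cite{N95,N11}, this gives a complete classification.

\begin{corollary}\label{stable}
Let $H\subseteq G$ be reductive, and consider the equidimensional conical actions of type $G/H$.
\begin{itemize}
\item[(i)] They all satisfy \textup{(Des)} if and only if $H\supseteq[G,G]$.
\item[(ii)] They all satisfy \textup{(Cov)} if and only if $G/H$ is spherical.
\item[(iii)] Let $G$ be semisimple and simply connected, and let $H$ have no non-trivial character. Those with $X$ factorial are all cofree if and only if $G/H$ is spherical.
\end{itemize}
\end{corollary}

For instance, $SL_2$ has a stable, generically free, equidimensional action on a factorial cone, with a polynomial ring of invariants, none of whose finite normal coverings is cofree.

For tori we can be more precise. Let $\Omega\subseteq G$ be the subgroup scheme generated by all finite isotropy group schemes. Let $\fR$ be the one generated by the generic isotropy groups of the prime divisors of $X$ lying over prime divisors of $Y$; this is the pseudo-reflection group of \cite{N11}. Let $t$ be the exponent of the subgroup of $\Cl(Y)/\Pic(Y)$ generated by the classes of the non-zero weight spaces $\cO(X)_\lambda$ with $\lambda|_{\fR}$ trivial.

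\begin{theorem}\label{tori}
Let $p\ge0$, and let $G$ be an $r$-dimensional torus acting on $X$ with trivial scheme-theoretic kernel. Suppose that $K(X)^G=K(Y)$, as is the case for stable actions.
\begin{itemize}
\item[(i)] $(X,G)$ is equidimensional if and only if $(X/\Omega,G)$ is flat. In that case $\Omega$ is the smallest finite subgroup scheme $\Delta\subseteq G$ for which $X/\Delta\to Y$ is flat with reduced fibres.
\item[(ii)] In that case $\Omega/\fR$ has exponent exactly $t$, and $|\Omega|$ divides $|\fR|\,t^r$.
\item[(iii)] Any finite $\fR\subseteq G$ and any $t\ge2$ occur for a stable equidimensional conical action such that $(X/\Delta,G)$ is cofree only if $|\fR|\,t^r$ divides $|\Delta|$.
\end{itemize}
\end{theorem}

Under the hypotheses of \cite{N11}, $t$ is the exponent of the reduced class group $\UrCl(\cO(X),G)\subseteq\Cl(X)$, and \cite[Corollary 5.3]{N11} gives a cofree quotient by a group of order $|\fR|\,t^r$. Theorem 1.2 of \cite{N11} asserts that a group of order dividing a power of $t$ suffices. That assertion is incorrect: Example \ref{ex} contains a threefold with class group $\ZZ/2$ for which the order must be divisible by $6$. The example does not affect \cite[Theorem 5.8]{N11}, and our proofs do not rely on \cite{N11}.

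Sect.~3 treats algebras whose weight spaces have rank one. We describe them by rational divisors, as Altmann and Hausen do \cite{AH}, and use the openness of equidimensional maps. The base change in Theorem \ref{pos} is analogous to the one used by Abramovich and Karu for toroidal maps \cite{AK}. The main construction is in Sect.~4. It starts from a sextic that is a cube modulo one parameter and a square modulo another. Unlike the non-flatness of finite quotients of products (see for example \cite{Rom}), the non-flatness so obtained survives every finite covering. In Sect.~5 we lift this construction from a maximal torus to $G$, using Popov's contraction \cite{Pop} and a finiteness argument in the spirit of Alexeev and Brion \cite{AB}. The theorems are deduced in Sect.~6. We do not decide whether the example in Theorem \ref{neg}(ii) can be made conical when $Z$ is not $\QQ$-factorial, a case that does not arise for stable actions.

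We write $\cQ(A)$ for the fraction field of a domain $A$, $A_f$ for $A[1/f]$, and $\kappa(\mathfrak q)$ for a residue field. Unmarked tensor products are over $K$. The order and exponent of a finite diagonalizable group scheme are those of its character group.

\section{Preliminaries}

Let $M=\bigoplus M_\lambda$ be a finitely generated domain graded by a lattice. We call $\lambda$ the \emph{weight}, and reserve the word \emph{degree} for conical gradings and their extensions. Each $M_\lambda$ is a finite $M_0$-module, and the normalization of $M$ is graded. The sum of the $M_\lambda$ over a subgroup, or over the lattice points of a rational polyhedral cone, is finitely generated, and it is normal if $M$ is. For a subgroup this operation preserves finiteness of graded extensions. Put $M^{(\lambda)}=\bigoplus_{j\in\ZZ}M_{j\lambda}$.

Fix a Borel subgroup $TU$ of $G$, with maximal torus $T$ and unipotent radical $U$. Let $\mathfrak X(T)$ be the character group and $\rho$ the sum of the positive coroots. A rational $G$-algebra $R$ is the sum of its isotypic components
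\begin{equation}\label{iso}
R_{(\lambda)}\cong R^U_\lambda\otimes V_\lambda ,
\end{equation}
where $V_\lambda$ is simple of highest weight $\lambda$. If $R_{(\lambda)}R_{(\mu)}$ has a non-zero component in $R_{(\nu)}$, then $\lambda+\mu-\nu$ is a sum of positive roots. We use the following standard facts \cite{Gr,Pop,Tim}.
\begin{itemize}
\item Taking $U$-invariants is exact on $G$-modules, and it preserves finiteness of extensions of finitely generated $G$-algebras.
\item $R$ is finitely generated if and only if $R^U$ is. In that case $R$ is reduced, a domain, or a normal domain if and only if $R^U$ is. If $R$ is factorial, so is $R^U$.
\item A normal affine $G$-variety $Z$ is \emph{spherical}, that is, it has a dense $TU$-orbit, if and only if $\dim\cO(Z)^U_\lambda\le1$ for all $\lambda$.
\item $Z$ is \emph{horospherical}, that is, its isotropy groups contain maximal unipotent subgroups, if and only if $\cO(Z)_{(\lambda)}\cO(Z)_{(\mu)}\subseteq\cO(Z)_{(\lambda+\mu)}$ for all $\lambda,\mu$.
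\end{itemize}
By \eqref{iso}, $R^U$ is an $R^G$-module direct summand of $R$, and $R$ is flat over $R^G$ if and only if $R^U$ is.

A dominant morphism from a variety to a normal variety is equidimensional if and only if it is open. One direction is Chevalley's criterion \cite[14.4.4]{EGA}, and the other is the dimension formula for extensions with going-down \cite[Theorem 15.1]{Mat}.

\begin{lemma}\label{open}
Let $A\subseteq R$ be finitely generated domains, with $A$ normal.
\begin{itemize}
\item[(i)] If $R$ is equidimensional over $A$, so is any finitely generated $A$-subalgebra $R_1$ that is an $A$-module direct summand of $R$.
\item[(ii)] If $R$ is a $G$-algebra and $A=R^G$, then $R$ is equidimensional over $A$ if and only if $R^U$ is.
\end{itemize}
\end{lemma}

\begin{proof}
For $h\in R$, the image of $\{h\ne0\}$ in $\Spec A$ is constructible. Its closed points are the $y$ for which $h$ is not nilpotent in $R/\mathfrak m_yR$. Since $R_1/\mathfrak m_yR_1\subseteq R/\mathfrak m_yR$, for $h\in R_1$ this image is the same for $R_1$ as for $R$. This gives (i), and one half of (ii).

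For the other half, let $V$ be the $G$-module generated by $h\in R$. Then $h$ vanishes on a reduced fibre if and only if $V$ does, if and only if $V^U$ does. So the image of $\{h\neq0\}$ is the union of the images of the sets $\{h'\ne0\}$ with $h'\in V^U$, and these are open.
\end{proof}

\begin{lemma}\label{normal}
Let $A$ be a Noetherian normal domain and $E$ an $A$-algebra that is a projective $A$-module. Suppose that $E\otimes_A\cQ(A)$ is a normal domain, and that $E\otimes_A\kappa(\mathfrak q)$ is reduced for all primes $\mathfrak q$ of height one. Then $E$ is a normal domain.
\end{lemma}

\begin{proof}
As $E=\bigcap_{\mathfrak q}E\otimes_AA_{\mathfrak q}$, we may assume that $A$ is a discrete valuation ring with uniformizer $\varpi$. An integral element has the form $e/\varpi^n$ with $e\in E$. If $n\ge1$, an equation of integral dependence shows that $e$ is nilpotent modulo $\varpi$. So $e\in\varpi E$, and we can lower $n$.
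\end{proof}

Two non-zero elements of a Noetherian normal domain are called \emph{coprime} if no prime of height one contains both. Equivalently, each is a non-zero-divisor modulo the other. Recall that if $\xi,\eta$ are coprime, then $\xi z+\eta$ is a prime element of the polynomial ring in $z$.

\section{Normal domains with weight spaces of rank one}\label{rankone}

In this section $p\ge0$. Let $M$ be a finitely generated normal domain graded by a lattice $\Lambda$ of rank $r$, which is generated by the weights of $M$. Put $A=M_0$, $L=\cQ(A)$, $W=\Spec M$ and $Y=\Spec A$. Let $T_\Lambda$ be the torus with character group $\Lambda$, and let $\sigma$ be the cone spanned by the weights. \emph{We suppose that every $M_\lambda$ has rank at most one over $A$, and that $\pi:W\to Y$ is equidimensional.}

Choose homogeneous rational functions $e^\lambda$ of weight $\lambda$ with $e^{\lambda+\mu}=e^\lambda e^\mu$. By normality, $M\otimes_AL=\bigoplus_{\lambda\in\sigma\cap\Lambda}Le^\lambda$, so the fibres $W_y$ have pure dimension $r$. A prime divisor $E$ of $W$ that does not dominate $Y$ lies over a prime divisor $P$, with some ramification index $e_E$, and it is $T_\Lambda$-stable. Define the rational divisor
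\[
D(\lambda)=\sum_P\Bigl(\min_{E\text{ over }P}\frac{{\rm v}_E(e^\lambda)}{e_E}\Bigr)P .
\]
As $M$ is normal, we have
\begin{equation}\label{sections}
M_\lambda=\{\phi e^\lambda\mid \phi\in L^*,\ \di\phi+D(\lambda)\ge0\}\cup\{0\}\qquad(\lambda\in\sigma\cap\Lambda).
\end{equation}

\begin{lemma}\label{key}
Let $\lambda\in\sigma\cap\Lambda$, and let $y\in Y$ be a closed point.
\begin{itemize}
\item[(i)] A non-zero $h=\phi e^\lambda\in M_\lambda$ is non-zero at some point of $W_y$ if and only if $\di\phi+D(\lambda)=0$ near $y$. In that case $h^j$ generates $M_{j\lambda}$ at $y$ for all $j\ge1$.
\item[(ii)] Some $M_{n\lambda}$ with $n\ge1$ contains such an element.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\pi(\{h\ne0\})$ is open. If it contains $y$, it contains the generic point of each $P$ through $y$. Then ${\rm v}_E(h)=0$ for some $E$ over $P$, so $P$ has coefficient zero in $\di\phi+D(\lambda)$. Conversely, if this divisor vanishes near $y$, then $h^j$ generates $M_{j\lambda}$ at $y$ by \eqref{sections}. Hence $h^j\notin\mathfrak m_yM$ for all $j$.

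(ii) We may assume $\lambda\ne0$. The $A$-algebra $\bigoplus_{j\ge0}M_{j\lambda}$ has finitely many homogeneous generators with $j>0$. If they were all nilpotent modulo $\mathfrak m_yM$, then $M_{j\lambda}=\mathfrak m_yM_{j\lambda}$ for large $j$, contrary to Nakayama's lemma.
\end{proof}

For a closed point $x\in W$, let $\Lambda_x$ be the group generated by the weights of the homogeneous elements not vanishing at $x$. The isotropy group scheme of $x$ is $\Lambda_x^\perp$. Only finitely many $\Lambda_x$ occur. Thus the group $\Omega\subseteq T_\Lambda$ of the Introduction is finite, and $\Omega^\perp$ is the intersection of those $\Lambda_x$ that have rank $r$.

\begin{proposition}\label{omega}
For a finite subgroup scheme $\Delta\subseteq T_\Lambda$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Delta\supseteq\Omega$.
\item[(b)] $D(\lambda)$ is a Cartier divisor for every $\lambda\in\sigma\cap\Delta^\perp$.
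\item[(c)] $W/\Delta\to Y$ is flat with reduced fibres.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Fix $\lambda\in\sigma\cap\Delta^\perp$ and $y$. By Lemma \ref{key}(ii), some $h\in M_{n\lambda}$ is non-zero on an irreducible component of $W_y$. By Lemma \ref{key}(i), the coordinate ring of this component has weight spaces of dimension at most one. So the component has a dense orbit $T_\Lambda x$, of dimension $r$, and therefore $\lambda\in\Omega^\perp\subseteq\Lambda_x$.

Write $\lambda=\mu-\nu$ with $h_1\in M_\mu$ and $h_2\in M_\nu$ non-zero at $x$. Both $hh_2^n$ and $h_1^n$ generate $M_{n\mu}$ at $y$, so $(h_1/h_2)^n$ is $h$ times a unit at $y$. If $h_1/h_2=\phi e^\lambda$, it follows that $n(\di\phi+D(\lambda))=0$ near $y$.

(b)$\Rightarrow$(c). The non-zero weight spaces of $M^\Delta$ are invertible, so $M^\Delta$ is flat. By Lemma \ref{key}(i), no non-zero homogeneous element of $M^\Delta/\mathfrak m_yM^\Delta$ is nilpotent. The nilradical is graded, so it is zero.

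(c)$\Rightarrow$(a). Suppose that $\Lambda_x$ has rank $r$, and put $y=\pi(x)$. Let $\sigma_x$ be the cone spanned by the weights of the homogeneous elements not vanishing at $x$, and let $\lambda\in\sigma_x\cap\Delta^\perp$. An element $h\in M_\lambda\setminus\mathfrak m_yM_\lambda$ is not nilpotent on the fibre, by (c). So $h^j$ generates $M_{j\lambda}$ at $y$ for all $j\geq1$. Some $M_{j\lambda}$ does not vanish at $x$, whence $h(x)\ne0$ and $\lambda\in\Lambda_x$. As $\sigma_x$ has full dimension, these $\lambda$ generate $\Delta^\perp$. Thus $\Delta^\perp\subseteq\Lambda_x$.
\end{proof}

\begin{corollary}\label{exponent}
We have $\fR\subseteq\Omega$, and $\Omega/\fR$ has exponent $t$.
\end{corollary}

\begin{proof}
Let $x$ be a general point of a prime divisor $E$ lying over some $P$. Then $\Lambda_x$ consists of the weights of the homogeneous rational functions of order zero along $E$. These are the $\lambda$ with $e_E\mid{\rm v}_E(e^\lambda)$. So $\Lambda_x$ has rank $r$, and $\fR\subseteq\Omega$. Moreover, for $\lambda\in\sigma\cap\fR^\perp$ the divisor $D(\lambda)$ is integral, and it represents the class of $M_\lambda$. Proposition \ref{omega}, applied with $\Delta^\perp=n\fR^\perp$, now says that $n\fR^\perp\subseteq\Omega^\perp$ if and only if $t\mid n$.
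\end{proof}

\begin{lemma}\label{class}
If $(W,T_\Lambda)$ is conical, then $\pi^*:\Cl(Y)\to\Cl(W)$ is injective.
\end{lemma}

\begin{proof}
Here $\Pic(Y)=0$ \cite[\S10]{Fos}. Let $D\ge0$ and $\pi^*D=\di h$. As this divisor is $T_\Lambda$-stable, $h=\phi e^\lambda$ is homogeneous, and $D=\di\phi+D(\lambda)$. By Proposition \ref{omega}, $nD=\di\psi$ for some $n\ge1$ and $\psi\in A$. The unit $h^n/\psi$ is constant. So $\lambda=0$ and $D$ is principal.
\end{proof}

In the stable conical case, the generators of $\UrCl$ in \cite[Definition 3.13]{N11} are the classes of $-\pi^*D(\lambda)$ with $\lambda\in\fR^\perp$. So Lemma \ref{class} shows that this group has exponent $t$.

\begin{example}\label{ex}
Fix $n\ge1$ and $t\ge2$. Let $M\subseteq K[x,y,z]$ be spanned by the monomials $x^ay^bz^c$ with $t\mid b+c$, and give $x,y,z$ the weights $1,-n,0$. Then $W$ is the product of a line with a Veronese cone, and $\Cl(W)=\ZZ/t$. The ring $A$ is the $t$-th Veronese subring of the polynomial ring in $x^ny$ and $z$. The action is stable, conical and equidimensional, because the action on the finite covering $\mathbb A^3$ is.

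For $j\ge0$ put $k=\lceil j/n\rceil$. Then $M_j=x^jA$ and
\[
M_{-j}=x^{nk-j}y^k\bigoplus_{i\equiv-k\ ({\rm mod}\ t)}K[x^ny,z]_i ,
\]
where $i$ is the total degree in the two generators. So $M_{-j}$ is free if and only if $t\mid k$, that is, if and only if the fractional part of $-j/(nt)$ is less than $1/t$. Every non-trivial finite subgroup of $\QQ/\ZZ$ meets $[1/2,1)$. Hence
\[
W/\mu_d\text{ is cofree}\iff nt\mid d .
\]
Non-trivial isotropy occurs only on $\{x=0\}$, and $\fR=\mu_n$. The classes of the $M_{-nk}$ generate $\Cl(Y)=\ZZ/t$, so the invariant $t$ has the chosen value.

For $n=3$ and $t=2$ this contradicts the bound in \cite[Theorem 1.2]{N11}. It also gives a negative answer to the second question of \cite[Problem 1.1]{N11}. Indeed, an equivariant automorphism of finite order over $Y$ acts on each $M_j$ by a root of unity, multiplicatively in $j$, and so it belongs to the torus.
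\end{example}

\section{Normal domains with weight spaces of higher rank}\label{pencil}

From now on $p=0$. In this section we fix the following data.
\begin{itemize}
\item A finitely generated normal domain $\Sigma$, graded by a lattice, with $\Sigma_0=K$.
\item A weight $\lambda$ with $d:=\dim\Sigma_\lambda\ge2$. Put $C=\Sigma^{(\lambda)}$ and $C_j=\Sigma_{j\lambda}$. Since $C_jC_{-j}\subseteq K$, we have $C_j=0$ for $j<0$. We require that $C$ be generated by $C_1$.
\item Integers $m>2d^2$ and $k\ge1$, and elements $u,v\in C_m$ that are coprime in $C$.
\end{itemize}
Let $b_1=u,b_2,\dots,b_l$ be a basis of $C_m$. Let $A=K[x,y,c,s,z_0,\dots,z_l]$ be a polynomial ring, and put
\[
f=xy,\qquad g=x^3-y^3,\qquad a=c\,(x^3+y^3),\qquad F=sfg,\qquad \bar u=u/s^k,
\]
\[
Q_2=v^2+2a\bar u^2+g^2\bar u\sum_{i=1}^lz_ib_i,\qquad
Q_3=v^3+3a\bar u^2v+f^3z_0\bar u^3 .
\]
The elements of $A$ have weight zero. Give $\Sigma$ degree zero, and set
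\[
\deg x=\deg y=1,\quad\deg s=7,\quad\deg c=14k-3,
\]
\[
\deg z_0=21k-6,\quad\deg z_i=7k-6\quad(i\ge1).
\]
Then $A$ is positively graded, and $Q_2$, $Q_3$ have degree zero. The identities
\[
(v^2+2a\bar u^2)^3-(v^3+3a\bar u^2v)^2=a^2\bar u^4(3v^2+8a\bar u^2),\qquad a^2=c^2(g^2+4f^3)
\]
show that $Q_2^3-Q_3^2\in(f^3,g^2)$. So there are polynomials $\alpha,\beta$ in $\bar u$ over $A\otimes C$, homogeneous in weight and degree, such that
\begin{equation}\label{sextic}
Q:=Q_2^3+f^3\alpha=Q_3^2+g^2\beta .
\end{equation}
We choose them so that this holds with $\bar u$ treated as an indeterminate. Put
\[
w=\frac{Q}{f^3g^2},\qquad M(\Sigma)=\text{the normalization of }(A\otimes\Sigma)[\bar u,w]\subseteq A_F\otimes\Sigma .
\]
The algebra $M(\Sigma)$ is graded by weight and by degree. It contains $Q_2/f$ and $Q_3/g$, since
\begin{equation}\label{integral}
(Q_2/f)^3=g^2w-\alpha,\qquad (Q_3/g)^2=f^3w-\beta .
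\end{equation}

\begin{lemma}\label{equi}
Let $M=M(\Sigma)$. Then $M_F=A_F\otimes\Sigma$, $M_0=A$ and $M^{(\lambda)}=M(C)$. The algebra $M_s$ is equidimensional over $A_s$. If $u,v$ are coprime in $\Sigma$, then $M$ is equidimensional over $A$.
\end{lemma}

\begin{proof}
The first equality is clear. The rings $M_0$ and $M^{(\lambda)}$ are normal, and they are finite and birational over $A$ and $(A\otimes C)[\bar u,w]$ respectively. This gives the other two equalities.

It remains to bound the dimension of the closed fibres of $(A\otimes\Sigma)[\bar u,w]$ by $\dim\Sigma$. Specialize the variables of $A$, and let $\mathsf u,\mathsf w$ be indeterminates standing for $\bar u,w$. The scheme $V=\Spec\Sigma[\mathsf u]/(s^k\mathsf u-u)$ is $\Spec\Sigma$ if $s\ne0$, and it is $\{u=0\}\times\mathbb A^1$ if $s=0$. In both cases it has pure dimension $\dim\Sigma$. Our fibre is closed in $\{f^3g^2\mathsf w=Q\}\subseteq V\times\mathbb A^1$, which settles the case $fg\ne0$.

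If $fg=0$, it suffices to see that $Q$ vanishes on no component of $V$. Now $Q$ is $Q_2^3$ or $Q_3^2$, so $Q\equiv v^6$ modulo $\mathsf u$. For $s\ne0$ we have $Q\ne0$, because $u$ does not divide $v^6$. For $s=0$ we use that $v$ vanishes on no component of $\{u=0\}\subseteq\Spec\Sigma$.
\end{proof}

Let $\epsilon$ be one more variable, and put $A^\circ=A_s[\epsilon^{\pm1}]$.

\begin{lemma}\label{charts}
Suppose that $u,v$ are coprime in $\Sigma$.
\begin{itemize}
\item[(i)] Let $A'$ be $A_s$, or a normal domain that is a finite extension of $A^\circ$. Let $M'$ be the normalization of $(A'\otimes\Sigma)[w]$. Then
\[
M'_g=(A'_g\otimes\Sigma)[\mathsf w]/(f\mathsf w-Q_2),\qquad
M'_f=(A'_f\otimes\Sigma)[\mathsf w]/(g\mathsf w-Q_3).
\]
\item[(ii)] Each prime factor $q$ of $fg$ is prime in $M=M(\Sigma)$, and $qM\cap\Sigma=0$.
\item[(iii)] If $u=u_0^k$ with $u_0$ prime in $\Sigma$, then $s$ is prime in $M$.
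\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be a prime factor of $f$, and write $\kappa(qA)=\kappa_0(z_1)$, where $\kappa_0$ is generated by the other variables. Over the normal domain $\kappa_0\otimes\Sigma$, the element $Q_2$ is linear in $z_1$. Its leading coefficient is a unit times $u^2$, and its constant term is congruent to $v^2$ modulo $u$. So $Q_2$ is prime in $(\kappa_0\otimes\Sigma)[z_1]$. It divides no non-zero element of $\Sigma$ and, by its weight, no non-zero element of $\kappa_0[z_1]$. Therefore
\begin{equation}\label{domain}
(\kappa(qA)\otimes\Sigma)/(Q_2)\ \text{ is a domain containing }\Sigma .
\end{equation}
The same holds for $Q_3$ when $q$ divides $g$, using $z_0$ in place of $z_1$.

(i) Let $E$ be the first algebra on the right. The element $f\mathsf w-Q_2$ is non-zero in each fibre of $(A'_g\otimes\Sigma)[\mathsf w]$ over $A'_g$, and these fibres are domains. Hence $E$ is flat over $A'_g$ \cite[\S22]{Mat}. Its weight spaces are finite modules, so it is projective.

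The fibre of $E$ at a prime not containing $f$ is a scalar extension of $\Sigma$. A prime of height one containing $f$ contracts to some $qA$ as above. There the fibre is a polynomial ring over a scalar extension of \eqref{domain}, so it is reduced. By Lemma \ref{normal}, $E$ is a normal domain, equal to $(A'_g\otimes\Sigma)[Q_2/f]$. By \eqref{integral} it contains $w$ and is integral over $(A'_g\otimes\Sigma)[w]$. So $E=M'_g$. The second formula is proved in the same way.

(ii) The associated primes of $qM$ have height one, and by Lemma \ref{equi} they lie over $qA$. So $M/qM$ embeds in $M\otimes_A\kappa(qA)$. By (i) and \eqref{domain}, the latter is a domain containing $\Sigma$.

(iii) The algebra $(A_{(s)}\otimes\Sigma)[\mathsf u]/(s\mathsf u-u_0)$ is flat over the local ring $A_{(s)}$, and its special fibre is a domain. As in (i), it is normal and equals $M\otimes_AA_{(s)}$. Now argue as in (ii).
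\end{proof}

Put $N=M(C)\otimes_AA^\circ=\bigoplus_{j\ge0}N_j$, where $N_j$ has weight $j\lambda$. The next two propositions deal with coverings and with quotients of $N$.

\begin{proposition}\label{nonflat}
Let $A'$ be a normal domain that is a finite extension of $A^\circ$, and let $N'$ be the normalization of $(A'\otimes C)[w]$. Then $N'_{jm}$ is not flat over $A'$ for any $j\ge3$.
\end{proposition}

\begin{proof}
We have $Q_2\in fN'$, $Q_3\in gN'$ and $Q_3-vQ_2\equiv a\bar u^2v$ modulo $(f,g)$. Hence $a\,u^{j-1}v\in(f,g)N'_{jm}$. Put $J=((f,g)A':a)$. If $N'_{jm}$ were flat, we would get
\begin{equation}\label{inJ}
u^{j-1}v\in JN'_{jm}.
\end{equation}

The element $x^3+y^3$ spans the socle of $K[x,y]/(f,g)$, so $((f,g)A^\circ:a)=(x,y)A^\circ$. The trace makes $A^\circ$ a direct summand of $A'$, and therefore $J\cap A^\circ=(x,y)A^\circ$. Let $\mathfrak c=(c,z_0,\dots,z_l)A^\circ$. By lying-over there is a prime $\mathfrak p'\supseteq J$ over $\mathfrak c+(x,y)$. By going-down there is a prime $\mathfrak c'\subseteq\mathfrak p'$ over $\mathfrak c$. Let $B$ be the normalization of $A'/\mathfrak c'$. Then $JB\ne B$. As $B$ is finite over $A^\circ/\mathfrak c$, the ideal $(f,g)B$ has height two, so $B=B_f\cap B_g$.

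Over $B$ the elements $Q_2$ and $Q_3$ become $v^2$ and $v^3$. By Lemma \ref{charts}(i), sending $\mathsf w$ to zero defines homomorphisms of $(A'\otimes C)$-algebras
\[
N'_g\to B_g\otimes C/(v^2),\qquad N'_f\to B_f\otimes C/(v^2).
\]
They agree after inverting $fg$, so they give a homomorphism $N'\to B\otimes C/(v^2)$. Since $u$ and $v$ are coprime, $u^{j-1}v$ is non-zero in $C/(v^2)$. Composing with a suitable linear form on $C/(v^2)$, we obtain an $A'$-linear map $N'\to B$ that sends $u^{j-1}v$ to $1$. Then \eqref{inJ} gives $1\in JB$, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Let $\gamma$ be a weight-preserving $A^\circ$-algebra automorphism of $N$ of finite order $e$. Then there is a root of unity $\zeta$ such that $\gamma$ acts on each $N_j$ by $\zeta^j$.
\end{proposition}

\begin{proof}
Let $\mathfrak o$ be the localization of $A^\circ$ at $(x)$, with residue field $\kappa$. By Lemma \ref{charts}(i), the ring $N\otimes_{A^\circ}\mathfrak o$ is obtained from $\mathfrak o\otimes C$ by adjoining $Q_2/f$. So its part of weight $\lambda$ is $\mathfrak o\otimes C_1$, and $\gamma$ preserves $\mathfrak o\otimes C$. The induced automorphism $\bar\gamma$ of $\kappa\otimes C$ preserves the kernel $(Q_2)$ of $\kappa\otimes C\to N\otimes_{A^\circ}\kappa$. Thus $Q_2$ is an eigenvector of $\bar\gamma$. Note that $Q_2=v^2+ub$, where the coordinates of $b\in\kappa\otimes C_m$ are algebraically independent over $K$.

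Consider the locally closed set $I\subseteq GL(C_1)\times C_m$ of pairs $(\delta,b)$ such that $\delta$ is a non-scalar map inducing an automorphism of $C$, $\delta^e=1$, and $v^2+ub$ is an eigenvector of $\delta$. We claim that $\dim I<l$.

Fix $\delta$ and an eigenvalue $\zeta$. The corresponding $b$ form the empty set or a translate of
\[
V=\{b\in C_m\mid\delta(ub)=\zeta ub\}.
\]
Choose eigenvectors $\xi,\eta\in C_1$ of $\delta$ with different eigenvalues. They are algebraically independent. If $b,b'\in V$ are non-zero binary forms of degree $m$ in $\xi,\eta$, then $b/b'$ is a $\delta$-invariant rational function of $\xi/\eta$. So the orders of $b$ and $b'$ at $\xi=0$ cannot differ by one. Hence $V$ meets the $(m+1)$-dimensional space of these forms in dimension at most $m/2+1$. It follows that $\dim V\le l-m/2$, and $\dim I\le d^2+l-m/2<l$.

So $I$ does not dominate $C_m$, and $\bar\gamma$ must be scalar on $\kappa\otimes C_1$. The module $\mathfrak o\otimes C_1$ is the direct sum of the eigenspaces of $\gamma$, so $\gamma$ is scalar on it too. Finally, $C_1$ generates $N\otimes_{A^\circ}\cQ(A^\circ)$.
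\end{proof}

\begin{corollary}\label{never}
Let $\Gamma$ be a finite group of weight-preserving $A^\circ$-algebra automorphisms of $N$. Let $\widetilde N$ be a normal domain that is a finite extension of $N^\Gamma$, compatibly graded by $\ZZ\lambda$. Then $\widetilde N$ is not flat over $\widetilde N_0$.
\end{corollary}

\begin{proof}
By Proposition \ref{rigid}, $N^\Gamma=N^{(e\lambda)}$ for some $e\geq 1$. The ring $A'=\widetilde N_0$ is normal and finite over $A^\circ$; define $N'$ as in Proposition \ref{nonflat}. The map $\cQ(A')\otimes C^{(e\lambda)}\to\cQ(\widetilde N)$ is injective, since its source is a domain integral over $\cQ(A^\circ)\otimes C^{(e\lambda)}$, on which it is injective.

This map carries $N'^{(e\lambda)}$, which is integral over $N^{(e\lambda)}$, into $\widetilde N$. As $N'^{(e\lambda)}$ is normal, the trace makes it a direct summand of $\widetilde N$. So the non-flat $A'$-module $N'_{3em}$ is a direct summand of $\widetilde N$.
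\end{proof}

\section{Affine varieties with prescribed $U$-invariants}

Let $Z$ be a normal affine $G$-variety with $\cO(Z)^G=K$, and put $S=\cO(Z)^U$. We first show that every degeneration of $S$ comes from a degeneration of $Z$.

\begin{proposition}\label{lift}
Let $A$ be a finitely generated domain and $0\ne F\in A$. Let $M\subseteq A_F\otimes S$ be a finitely generated $T$-stable $A$-subalgebra with $M_F=A_F\otimes S$. For large $n$ there is a $G$-stable $A$-subalgebra $R\subseteq A_F\otimes\cO(Z)$ with
\[
R^U=\bigoplus_\lambda F^{n\rho(\lambda)}M_\lambda\cong M,\qquad R_F=A_F\otimes\cO(Z).
\]
If $A$ is graded, $F$ is homogeneous, and $M$ is graded when $S$ is given degree zero, then $R$ is graded too.
\end{proposition}

\begin{proof}
Let $\tau$ be a variable, and consider the algebras
\[
\mathcal R=\bigoplus_{j\ge\rho(\lambda)}A_F\otimes\cO(Z)_{(\lambda)}\tau^j,\qquad M^\tau=\bigoplus_\lambda M_\lambda\tau^{\rho(\lambda)}\subseteq\mathcal R^U .
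\]
Let $R_1\subseteq\mathcal R$ be the algebra generated by the $G$-translates of $M^\tau$. It is finitely generated. Also $R_1[\tau,1/F]=\mathcal R$, because the left side is $G$-stable and contains $\mathcal R^U$.

The ideal $R_1\cap\tau\mathcal R$ of $R_1$ is finitely generated. So for large $n$ it lies in $\tau'R_1[\tau]$, where $\tau'=\tau/F^n$. Put $R_2=R_1[\tau']$. Since $R_2=R_1+\tau'R_2$, we get $R_2\cap\tau\mathcal R=\tau'R_2$. Thus $R_2/\tau'R_2$ is the image of $R_1$ in $\mathcal R/\tau\mathcal R$.

In $\mathcal R/\tau\mathcal R$ the isotypic decomposition is an algebra grading. As $V_{\lambda+\mu}$ occurs once in $V_\lambda\otimes V_\mu$, the product of two simple submodules is the $G$-span of the product of their highest weight vectors. So the $G$-span of the image of $M^\tau$ is a subalgebra, and it equals the image of $R_1$. Taking $U$-invariants gives $R_2^U=M^\tau+\tau'R_2^U$. By induction on the degree in $\tau$, we get $R_2^U=M^\tau[\tau']$.

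Let $R$ be the image of $R_2$ under $\tau\mapsto F^n$. Then $R^U$ is as stated. The remaining assertions follow because $R$ is the $G$-span of $R^U$.
\end{proof}

Call a function $h$ on $\mathfrak X(T)$ \emph{admissible} for a $G$-algebra $R$ if it is positive on the non-zero weights of $R^U$, and is the maximum of finitely many integral linear forms that are non-negative on the positive roots. If the $\ell_i$ form a basis of the cocharacters of the connected centre of $G$, then
\begin{equation}\label{height}
h=\rho+n\sum_i|\ell_i|\qquad(n\ge1)
\end{equation}
is always admissible. Put $R^h=\bigoplus_{j\ge h(\lambda)}R_{(\lambda)}\epsilon^j\subseteq R[\epsilon]$.

\begin{lemma}\label{cone}
Let $R$ be a finitely generated normal $G$-domain with a $G$-stable $\ZZ$-grading, for which $A=R^G$ is non-negatively graded with $K$ in degree zero. Let $h$ be admissible. Then $R^h$ is a finitely generated normal domain with invariants $A[\epsilon]$, and $R^h[\epsilon^{-1}]=R[\epsilon^{\pm1}]$. It is conical if $\epsilon$ is given large degree. It is equidimensional over its invariants if $R$ is. It is factorial if $R$ is factorial and $h$ is linear.
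\end{lemma}

\begin{proof}
If $\lambda+\mu-\nu$ is a sum of positive roots, then $h(\nu)\le h(\lambda)+h(\mu)$. So $R^h$ is an algebra. Its $U$-invariants are the part of $R^U[\epsilon^{\pm1}]$ lying over a rational polyhedral cone, so it is finitely generated and normal. It is generated over $A$ by finitely many homogeneous elements, each involving a positive power of $\epsilon$. This gives the conical grading.

For a closed point $y$ of $\Spec A$ we have $R^h/\mathfrak m_yR^h=(R/\mathfrak m_yR)^h$. In this ring $\epsilon$ is a non-zero-divisor, and inverting it gives $(R/\mathfrak m_yR)[\epsilon^{\pm1}]$. So all its fibres over $K[\epsilon]$ have dimension at most $\dim R/\mathfrak m_yR$.

If $h$ is linear, then $(R^h/\epsilon R^h)^U\cong R^U$, so $\epsilon$ is prime. Nagata's criterion gives the last assertion.
\end{proof}

\begin{lemma}\label{choice}
Suppose that $Z$ is not spherical. There are data as in Sect.~\ref{pencil}, a weight $\mu$, and a finitely generated normal $A$-subalgebra $M\subseteq A_F\otimes S$, graded by weight and degree, such that
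\[
M_F=A_F\otimes S,\qquad M_0=A,\qquad M^{(\mu)}\otimes_AA^\circ\cong N,
\]
and $M_s$ is equidimensional over $A_s$. If $Z$ is $\QQ$-factorial, $M$ can be chosen equidimensional over $A$. If $\cO(Z)$ is factorial with only constant units, we can arrange in addition that the prime factors of $F$ are prime in $M$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $\dim S_\mu\ge2$. After passing to a multiple, $S^{(\mu)}$ is generated by $S_\mu$. This normal graded domain has dimension at least two, so two general elements of $S_{m\mu}$ are coprime in it. For the first assertion take $\Sigma=S$, $\lambda=\mu$, $k=1$ and $M=M(S)$, and apply Lemma \ref{equi}.

\emph{The $\QQ$-factorial case.} Let $\Phi$ be the largest divisor on $Z$ contained in the divisors of all non-zero elements of $S_\mu$. Replacing $\mu$ by $j\mu$ replaces $\Phi$ by $j\Phi$. Every line bundle on a normal $G$-variety has a linearizable power \cite{KKLV}. So we may assume that $\Phi$ is Cartier and that $\cO(\Phi)$ is $G$-linearized. Then
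\[
\widehat R=\bigoplus_{j\in\ZZ}H^0(Z,\cO(-j\Phi))\,\theta^j\subseteq K(Z)[\theta^{\pm1}]
\]
is a $G$-algebra. It is the coordinate ring of a $\mathbb G_m$-torsor over $Z$, hence finitely generated and normal. The element $\theta^{-1}\in\widehat R$ has a $U$-stable divisor, so it is $U$-invariant.

Put $\Sigma=\widehat R^U$, graded by $\mathfrak X(T)\times\ZZ$ with $\theta$ of weight $(0,1)$. Its part with second coordinate zero is $S$. For $\lambda=(\mu,1)$ and $j\ge0$ we have $\Sigma_{j\lambda}=S_{j\mu}\theta^j$. By the choice of $\Phi$, the elements of $\Sigma_\lambda$ vanish on no common divisor of $\Spec\widehat R$. So general $u,v\in\Sigma_{m\lambda}$ are coprime in $\widehat R$, and hence in $\Sigma$ and in $C$.

Take $k=1$, let $\widehat M=M(\Sigma)$, and let $M$ be its part with second coordinate zero. Then $M$ is equidimensional over $A$ by Lemmas \ref{equi} and \ref{open}(i). Multiplication by $\theta^{-j}$ on $\widehat M_{j\lambda}$ defines an injection $\widehat M^{(\lambda)}\to M^{(\mu)}$, which is bijective after inverting $F$. By Lemma \ref{charts}(ii), the prime factors of $fg$ are prime in $\widehat M$ and do not divide $\theta^{-1}$. Cancelling them one at a time, we see that the injection is already bijective after inverting $s$. Since $\widehat M^{(\lambda)}=M(C)$, this gives $M^{(\mu)}\otimes_AA^\circ\cong N$.

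\emph{The factorial case.} Now $S$ is factorial with only constant units, so it is generated by finitely many homogeneous primes. It has infinitely many non-associated homogeneous primes, since the members of a pencil in $S_\mu$ become pairwise coprime after their common factor is removed. Let $u_0$ be one that is not associated to a generator. Some monomial $v_0$ in the generators has the same weight $\mu_0$, and it is coprime to $u_0$.

Take $\Sigma=S$, and let $\lambda=\mu$ be a multiple of $\mu_0$ for which $S_\mu$ generates $S^{(\mu)}$. Choose $m$, define $k$ by $k\mu_0=m\mu$, and put $u=u_0^k$, $v=v_0^k$. Lemmas \ref{equi} and \ref{charts} show that $M=M(S)$ has all the required properties.
\end{proof}

\section{Equidimensional reductive actions}

\begin{proof}[Proof of Theorem \ref{pos}]
Finite surjective maps preserve dimensions, so (Des) and (Cov) each imply equidimensionality. Suppose conversely that $R=\cO(X)$ is equidimensional over $A=R^G$, and put $M=R^U$. By generic freeness, the rank of $M_\lambda$ is the multiplicity of $V_\lambda$ in the coordinate ring of a general fibre, so it is at most one. By Lemma \ref{open}(ii), $M$ is equidimensional over $A$. Thus Sect.~\ref{rankone} applies, and we use its notation.

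(i) Let $n$ be the exponent of $\Omega$. By Proposition \ref{omega}, $nD(\lambda)$ is Cartier for all $\lambda\in\sigma\cap\Lambda$. Only finitely many of the linear forms $\lambda\mapsto{\rm v}_E(e^\lambda)$ are non-zero, so $D$ is linear on each cone of a finite rational subdivision of $\sigma$. By Gordan's lemma there are finitely many $\lambda_i\in\sigma\cap\Lambda$ such that every $D(\lambda)$ with $\lambda\in\sigma\cap\Lambda$ is a sum of divisors $D(\lambda_i)$.

Let $\phi_{ij}$ be local equations of $nD(\lambda_i)$ on a finite open covering of $Y$. Put $L'=L(\phi_{ij}^{1/n})$, an abelian extension of $L$, and let $\nu:Y'\to Y$ be the normalization in $L'$. Then all $\nu^*D(\lambda)$ with $\lambda\in\sigma\cap\Lambda$ are Cartier.

The ring $R\otimes_AL'$ is a normal domain, because its $U$-invariants are $\bigoplus_{\lambda\in\sigma\cap\Lambda}L'e^\lambda$. Let $R'$ be the integral closure of $R$ in it, and put $X'=\Spec R'$. Then $X'\dslash G=Y'$, and $M'=R'^U$ is normal and finite over $M$. So $M'$ again satisfies the hypotheses of Sect.~\ref{rankone}.

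Let $P'$ be a prime divisor of $Y'$ over $P$. The Galois group permutes the divisors over $P$ transitively, so every $E$ over $P$ lies under a prime divisor of $\Spec M'$ over $P'$. By multiplicativity of ramification indices, the divisors attached to $M'$ are therefore the $\nu^*D(\lambda)$. Proposition \ref{omega}, with $\Delta$ trivial, shows that $M'$ is flat over $Y'$ with reduced fibres. Hence so is $R'$.

In the conical case choose the $e^\lambda$ homogeneous in degree. The invertible graded module $M_{n\lambda_i}$ has a homogeneous generator, so $nD(\lambda_i)$ has a single homogeneous equation $\phi_i$. After multiplying all degrees by $n$, the grading extends to the $\phi_i^{1/n}$ and then to $R'$. It is conical, since $R'$ is a domain integral over $R$.

(ii) For $\nu\ne\lambda+\mu$, the component of $R_{(\lambda)}R_{(\mu)}$ in $R_{(\nu)}$ vanishes on the general fibres, so it is zero. Thus the isotypic decomposition defines an action of $T_\Lambda$ on $X$ by $G$-automorphisms over $Y$. Since $(R^\Omega)^U=M^\Omega$ is flat over $A$, so is $R^\Omega$.

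(iii) If $R$ is factorial then so is $M$, and then so is $A$ by Lemma \ref{class}. If $A$ is factorial, each $M_\lambda$ is free by \eqref{sections}, and $R$ is free by \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
(i) Choose $\lambda,\mu$ and $\nu\ne\lambda+\mu$ such that $\cO(Z)_{(\lambda)}\cO(Z)_{(\mu)}$ has a non-zero component in $\cO(Z)_{(\nu)}$. Then $\rho(\lambda+\mu-\nu)>0$. Fix an integer $n$ larger than this number, and take $h$ as in \eqref{height}.

Grade $(\cO(Z)[x])^h$ by $\deg x=\deg\epsilon=1$, and let $R$ be its $n$-th Veronese subring. By Lemma \ref{cone} and the finiteness of this extension, $R$ defines an equidimensional conical action. Its ring of invariants $A$ is the $n$-th Veronese subring of $K[x,\epsilon]$. It has type $Z$, since $R[\epsilon^{-n}]=A[\epsilon^{-n}]\otimes\cO(Z)$. For a weight $\chi$ of $S$ we have
\[
R^U_\chi\cong\bigoplus_{j\equiv-\rho(\chi)\ ({\rm mod}\ n)}K[x,\epsilon]_j ,
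\]
and this is flat over $A$ only if $n\mid\rho(\chi)$.

Let $\Gamma$ be a group of $G$-automorphisms over $Y$, of finite order $e$. As the multiplicities have rank one, each $\gamma\in\Gamma$ acts on $R_{(\chi)}$ by an $e$-th root of unity $\zeta(\chi)$. The function $\zeta$ is multiplicative, and $\zeta(\nu)=\zeta(\lambda+\mu)$. So $\Gamma$ acts trivially on $R_{(\chi)}$ for $\chi=e\nu$ and for $\chi=\lambda+\mu+(e-1)\nu$. By the choice of $n$, one of these two weights has $n\nmid\rho(\chi)$. Hence $R^\Gamma$ is not flat.

(ii) Take $M$ from Lemma \ref{choice} and $R$ from Proposition \ref{lift}. Then $R$ is finitely generated and normal, with $R^G=A$. Put $X^\circ=\Spec(R\otimes_AA^\circ)$. This has type $Z$ and smooth quotient $\Spec A^\circ$, and it is equidimensional by Lemma \ref{open}(ii).

Let $\Gamma$ be a finite group of $G$-automorphisms of $X^\circ$ over $A^\circ$. It acts on $(\cO(X^\circ)^U)^{(\mu)}\cong N$. Let $X'\to X^\circ/\Gamma$ be a finite surjective $G$-morphism with $X'$ normal. Then $\widetilde N=(\cO(X')^U)^{(\mu)}$ is a normal domain, finite over $N^\Gamma$. It is a direct summand of $\cO(X')$ as a module over $\widetilde N_0=\cO(X')^G$. By Corollary \ref{never}, $(X',G)$ is not flat.

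(iii) If $Z$ is $\QQ$-factorial, choose $M$ equidimensional over $A$, and put $X=\Spec R^h$ for an admissible $h$. By Lemmas \ref{open}(ii) and \ref{cone}, the action is conical and equidimensional, and $Y=\Spec A[\epsilon]$ is an affine space. The part of $X$ over $\{s\epsilon\ne0\}$ is $X^\circ$. A flat covering of some $X/\Gamma$ would restrict to a flat covering of $X^\circ/\Gamma$, so there is none.

Suppose finally that $\cO(Z)$ is factorial with only constant units, and choose $M$ as in the last part of Lemma \ref{choice}. For a prime factor $q$ of $F$, the ring $(R/qR)^U\cong M/qM$ is a domain, so $q$ is prime in $R$. As $R_F=A_F\otimes\cO(Z)$ is factorial, so is $R$ by Nagata's criterion.

The weight cone of $S$ contains no line, for non-zero elements of opposite non-zero weights would be non-constant units. So some integral linear form $\ell$ is positive on the non-zero weights. For large $n$ the linear form $h=\ell+n\rho$ is admissible, and $R^h$ is then factorial by Lemma \ref{cone}.
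\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The variety $G/H$ is affine and smooth. A reductive subgroup containing a maximal unipotent subgroup contains $[G,G]$. So $G/H$ is horospherical exactly when $H\supseteq[G,G]$, and it is then spherical. Under the hypotheses of (iii), $\cO(G/H)$ is factorial with only constant units. Now apply Theorems \ref{pos} and \ref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
The condition $K(X)^G=K(Y)$ says that the weight spaces of $M=\cO(X)$ have rank at most one. If the action is stable, some closed orbit avoids the zeros of a finite set of homogeneous generators, so the weights form a group. Multiplication by a non-zero element of $M_{-\lambda}$ then embeds $M_\lambda$ in $M_0$, and the condition holds.

The group $\Omega$ is finite, so flatness of $(X/\Omega,G)$ implies equidimensionality. The rest of (i) is Proposition \ref{omega}. Part (ii) follows from Corollary \ref{exponent}, since $|\Omega|=[\Lambda:\Omega^\perp]$ divides $[\Lambda:t\fR^\perp]=|\fR|\,t^r$.

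For (iii), choose coordinates on $G$ in which $\fR=\prod_{i=1}^r\mu_{n_i}$. Let $X$ be the product of the varieties of Example \ref{ex} for the pairs $(n_i,t)$. It has the prescribed invariants $\fR$ and $t$. Each weight space of $\cO(X)$ is a tensor product of weight spaces of the factors, and it is generated by one element only if each factor is. So if $(X/\Delta,G)$ is cofree, the $i$-th projection of $\Delta^\perp$ lies in $n_it\ZZ$ for every $i$. Hence $\Delta\supseteq\prod_i\mu_{n_it}$, a group of order $|\fR|\,t^r$.
\end{proof}

\end{document}
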